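\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ol}{\mathcal{O}_\lambda}
\newcommand{\Dl}{\mathcal{D}_\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\del}{\partial}
\newcommand{\ml}{\mathfrak{m}_\lambda}
\newcommand{\nl}{\mathfrak{n}_\lambda}
\newcommand{\bD}{\overline{\cD}}
\newcommand{\bM}{\overline{M}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lc}{lc}
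\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{A short proof of the index formula for Weyl closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nonzero differential operator on a smooth complex affine curve. Berest and Goldberg
proved that the Calogero--Moser index of the Weyl closure of $L$ equals the holonomicity index of
$L$, a number read off from truncated local solutions. We give a short proof of their theorem. It
rests on one lemma: if the functions in a linear space vanish at a point to the orders
$r_0<r_1<\ldots$, then, among the operators of order $k$ that send this space into the local ring,
the least valuation of a leading coefficient is $k-r_k$. The lemma is proved by dividing by one
function and differentiating, and the theorem follows by counting a set of pairs in two ways. The
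same lemma gives the refinement of the theorem that concerns the dual right ideal.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

Fix a smooth irreducible affine curve $X$ over $\C$, with coordinate ring $\cO$, function field
$K$ and ring of differential operators $\cD$. Berest and Chalykh \cite{BC} showed that the
isomorphism classes of nonzero left ideals of $\cD$ are parametrized by quotients of the
Calogero--Moser spaces $\mathcal{C}_n(X,\mathcal{I})$, where $n\ge 0$ and $\mathcal{I}$ is a line
bundle on $X$. The number $n=n(M)$ attached in this way to an ideal $M$ is its
\emph{Calogero--Moser index}. Recently, Berest and Goldberg \cite{BG} computed this number for the
\emph{Weyl closure}
\[
  \cl(L):=\cD(K)L\cap\cD ,\qquad \cD(K):=K\otimes_{\cO}\cD ,
\]
of any nonzero $L\in\cD$, and hence for the annihilator of any holonomic function. The purpose of
this note is to prove their formula directly. We first recall the terms in which it is stated.

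\subsection*{The holonomicity index}
Let $\lambda\in X$, let $\ml\subset\cO$ be its ideal, and let $\Ol$ be its local ring, with maximal
ideal $\nl=t\,\Ol$. Put $\bar L:=t^wL$, where $w$ is the least integer for which $t^wL$ maps every
$\nl^j$, $j\ge0$, into itself. Consider the spaces
\[
  S^j_\lambda(L):=\Ker\bigl[\,\bar L:\Ol/\nl^{j+1}\to\Ol/\nl^{j+1}\,\bigr],\qquad j\ge-1 .
\]
The integers $j\ge0$ with $\dim S^j_\lambda(L)>\dim S^{j-1}_\lambda(L)$ form the \emph{cotype}
$J_\lambda(L)=\{j_0<j_1<\ldots\}$. The point $\lambda$ is \emph{singular} for $L$ if the space
\[
  V_\lambda(L):=\Ker\bigl[\,\cD/\ml\cD\xrightarrow{\ \cdot L\ }\cD/\ml\cD\,\bigr]
\]
is nonzero, and $\Lambda(L)$ denotes the set of singular points. The sets $J_\lambda(L)$ and
$\Lambda(L)$ are finite, as will also follow from our proof. The local and global
\emph{holonomicity indices} of $L$ are
\[
  n_\lambda(L):=\sum_i\,(j_i-i),\qquad n(L):=\sum_{\lambda\in\Lambda(L)}n_\lambda(L).
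\]

\subsection*{Main theorem}
We prove the following result, which is \cite[Theorem~1.3]{BG}.

\begin{theorem}[Berest--Goldberg]
\label{T1.1}
For every nonzero $L\in\cD$, we have $\,n(\cl(L))=n(L)$.
\end{theorem}

The idea is to read both sides from the image $W=\bar L(\Ol)$. Let $r_0<r_1<\ldots$ be the
valuations of its nonzero elements. The non-negative integers missing from this list form the
cotype. On the other hand, a left multiple $P\bar L$ is regular at $\lambda$ exactly when
$P(W)\subseteq\Ol$. A short induction (Lemma~\ref{L3.1}) shows that, for such $P$ of order $k$, the
leading coefficient can have a pole of order $r_k-k$ and no more. This determines $\gr\cl(L)$, and
with it the index.

\subsection*{Relation to earlier work}
The proof in \cite{BG} has four stages. It identifies the dual of $\cl(L)$, using Kashiwara's
theorem and the Cannings--Holland correspondence \cite{CH}. It shows, by an $\Ext$ computation
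over the Rees algebra, that dualizing preserves the index. It then passes to completed local
rings. Finally, it computes the index of a right ideal defined by conditions at one point. Three
methods are given for the last stage: Baker functions, the rank of a block triangular matrix, and a
Gr\"obner resolution. In the proof below the first three stages do not occur, and
Lemma~\ref{L3.1} takes the place of the fourth. Apart from textbook facts, we quote only the
description of $n(M)$ as a codimension (Theorem~\ref{T2.1}). This is the definition of $n(M)$ in
\cite{BW11}, and all the proofs in \cite{BG} start from it as well.

Several of our ingredients are borrowed. Modules of operators between spaces of functions come
from \cite{CH}. The stairs of an ideal are due to Brian\c{c}on and Maisonobe \cite{BM}, and are
used to compute the index in \cite[Section~A.1]{BG}. The linear algebra in Lemma~\ref{L3.2} is
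that of \cite[Lemma~2.3 and Theorem~3.1]{BG}. A description of $\cl(L)$ through the local images
of $L$ appears in \cite[Corollary~4.1]{BG} as a consequence of the classification of ideals; we
need only its local form \eqref{E3.3}, which is immediate. For $X=\A^1$, the closure and the
truncated solution spaces were introduced by Tsai \cite{Ts}, who also described the ideal
$\gr\cl(L)$, and a formula for the index in terms of the numbers $r_k$ is given in
\cite[(8.3)]{BW04}. Thus our contribution is the argument, not the formulas. Dividing by a
function and differentiating is the classical reduction of order, familiar from the factorization
of differential operators (see \cite{Po}). Our use of it is modelled on the computation of the
leading coefficients of integer-valued polynomials by $P$-orderings \cite{Bh}.

\subsection*{Organization of the paper}
Section~\ref{S2} expresses the index through leading coefficients, and Section~\ref{S3} proves
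Theorem~\ref{T1.1}. The remaining sections are not needed for that proof. In Section~\ref{S4} we
obtain the refined statement \cite[Theorem~3.2]{BG}, and in Section~\ref{S5} we give a local basis
of the closure and two examples.

\subsection*{Notation and conventions}
Ideals are nonzero, and subspaces and dimensions are over $\C$. The result of applying an operator
$P$ to a function $f$ is written $P(f)$, while $Pf$ is a product of operators. For a finite set
$S=\{s_0<s_1<\ldots\}$ of non-negative integers, $\nu(S):=\sum_i(s_i-i)$. Thus
$n_\lambda(L)=\nu(J_\lambda(L))$.

\section{Preliminaries}
\label{S2}

This section contains the local notation and the facts about the index that we use.

\subsection{Local structure}
Fix $\lambda\in X$ and a local parameter $t$. Let $v$ be the valuation of $K$ at $\lambda$, and
let $\del$ be the derivation with $\del(t)=1$. Then
\[
  \cD(K)=\bigoplus_{i\ge0}K\,\del^i,\qquad \Dl:=\Ol\otimes_{\cO}\cD=\bigoplus_{i\ge0}\Ol\,\del^i .
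\]
We write $\lc(P)$ for the leading coefficient of $P\ne0$ in this basis. For a subspace
$W\subseteq K$, put $\cD(W,\Ol):=\{P\in\cD(K):P(W)\subseteq\Ol\}$. Applying an operator to
$1,t,t^2,\ldots$ in turn shows that
\begin{equation}
\label{E2.1}
  \cD(\Ol,\Ol)=\Dl .
\end{equation}

We call the integers $v(f)$, $0\ne f\in W$, the \emph{values} of $W$. If $W\subseteq\Ol$, the
other non-negative integers are the \emph{gaps} of $W$, and $\Gamma(W)$ denotes the set of gaps.
The quotient $(W+\nl^j)/(W+\nl^{j+1})$ has dimension $1$ if $j$ is a gap and $0$ if $j$ is a
value. Hence
\begin{equation}
\label{E2.2}
  \dim\,\Ol/(W+\nl^{j+1})=\bigl|\Gamma(W)\cap[0,j]\bigr| .
\end{equation}

\subsection{The Calogero--Moser index}
For the order filtration, $\bD:=\gr\cD=\bigoplus_{k\ge0}T^k$, where $T^k$ is the $k$-th tensor
power of the invertible $\cO$-module $T=\Der(\cO)$. This is the coordinate ring of the cotangent
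bundle of $X$, a smooth surface. A left or right ideal $M\subseteq\cD$ gives an ideal
$\bM:=\gr M$ of $\bD$. We write $E^\vee:=\Hom_{\bD}(E,\bD)$.

\begin{theorem}[{\cite[Section~2]{BW11}; \cite[Theorems~3.1 and~4.2]{BC}}]
\label{T2.1}
For every left ideal $M$ of $\cD$, we have $\,n(M)=\dim\,\bM^{\vee\vee}/\bM$.
\end{theorem}

As in \cite{BG}, the same formula defines $n(M)$ for a right ideal. In both cases
$n(M)=\sum_{\lambda\in X}n_\lambda(M)$, where $n_\lambda(M)$ is the dimension of
$\Ol\otimes_{\cO}(\bM^{\vee\vee}/\bM)$.

Let $N$ be the least order of a nonzero element of $M$. The \emph{stairs} of $M$ at $\lambda$ are
the non-negative integers
\[
  m_k:=\min\{\,v(\lc P)\,:\,P\in M\ \text{has order}\ N+k\,\},\qquad k\ge0 .
\]

\begin{lemma}
\label{L2.1}
The sequence $m_k$ is eventually equal to a constant $m_\infty$, and
$\,n_\lambda(M)=\sum_{k\ge0}(m_k-m_\infty)$.
\end{lemma}

\begin{proof}
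Since $T$ is invertible, $\bM=\bigoplus_{k\ge0}I_k\,T^{N+k}$ for some ideals
$0\ne I_0\subseteq I_1\subseteq\ldots$ of $\cO$, and $I_k\Ol=\nl^{m_k}$. This chain stabilizes at
an ideal $I$. The $\bD$-module $E:=\bigoplus_{k\ge0}I\,T^{N+k}\cong\bD\otimes_{\cO}IT^N$ is
invertible and contains $\bM$ with finite codimension. On a smooth surface, the latter property
gives $\Ext^i_{\bD}(E/\bM,\bD)=0$ for $i=0,1$. Hence $\bM^\vee=E^\vee$ and $\bM^{\vee\vee}=E$.
The part of $E/\bM$ of degree $N+k$, localized at $\lambda$, has dimension $m_k-m_\infty$.
\end{proof}

\section{The Calogero--Moser index of a closure}
\label{S3}

We now prove Theorem~\ref{T1.1}. Until the last step, the point $\lambda$ is fixed.

\subsection{Reduction of order}
The following lemma is the heart of the proof.

\begin{lemma}
\label{L3.1}
Let $W\subseteq K$ be a subspace whose values form an infinite sequence $r_0<r_1<\ldots$\,. For
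each $k\ge0$, the minimum of $v(\lc P)$ over the operators $P\in\cD(W,\Ol)$ of order $k$ exists and
equals $k-r_k$.
\end{lemma}

\begin{proof}
Choose $u\in W$ with $v(u)=r_0$, and put $W':=\{\del(f/u):f\in W\}$. We have
$W=\C u\oplus\{f\in W:v(f)>r_0\}$, and $\del$ lowers a positive valuation by exactly one. So the
values of $W'$ are
\[
  r'_k=r_{k+1}-r_0-1,\qquad k\ge0 .
\]
Every $P\in\cD(K)$ has a unique expression $P=(b+Q\,\del)\,u^{-1}$ with $b\in K$ and
$Q\in\cD(K)$. Here $P(u)=b$, and $P(f)=b\,f/u+Q(\del(f/u))$ with $f/u\in\Ol$ for all $f\in W$.
Therefore
\begin{equation}
\label{E3.1}
  P\in\cD(W,\Ol)\quad\Longleftrightarrow\quad b\in\Ol\ \text{ and }\ Q\in\cD(W',\Ol).
\end{equation}
We now use induction on the order, for all $W$ at once. If $P$ has order $0$, then $P=b/u$, and
the minimum is $-r_0$. If $P$ has order $k+1$, then $Q$ has order $k$ and $\lc P=(\lc Q)/u$, so
the minimum is $(k-r'_k)-r_0=k+1-r_{k+1}$.
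\end{proof}

\begin{proposition}
\label{P3.1}
Let $L_1$ be either $L$ or $\bar L$, and put $W:=L_1(\Ol)\subseteq\Ol$ and $c:=v(\lc L_1)$. Then
$W$ has at most $c$ gaps. If $r_0<r_1<\ldots$ are its values, the stairs of $\cl(L)$ at $\lambda$
are
\begin{equation}
\label{E3.2}
  m_k=c+k-r_k ,
\end{equation}
and $\,n_\lambda(\cl(L))=\nu(\Gamma(W))$.
\end{proposition}

\begin{proof}
The kernel of $L_1$ in $K$ is finite-dimensional, so $W$ is infinite-dimensional. It therefore
meets every $\nl^j$ nontrivially and has infinitely many values. By \eqref{E2.1}, an operator
$PL_1$ lies in $\Dl$ if and only if $P(W)\subseteq\Ol$. That is,
\begin{equation}
\label{E3.3}
  \cD(K)L\cap\Dl=\cD(W,\Ol)\,L_1 .
\end{equation}
The left-hand side consists of the elements of $\cl(L)$ multiplied on the left by units of $\Ol$.
So Lemma~\ref{L3.1} gives \eqref{E3.2}.

Now $r_k-k$ is the number of gaps below $r_k$. Since $m_k\ge0$ for all $k$, there are at most $c$
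gaps, and $m_k-m_\infty$ is the number of gaps above $r_k$. By Lemma~\ref{L2.1},
$n_\lambda(\cl(L))$ is thus the number of pairs $r<s$ in which $r$ is a value and $s$ is a gap. If
the gaps are $s_0<s_1<\ldots$, then exactly $s_i-i$ values lie below $s_i$. Hence the number of
pairs is $\nu(\Gamma(W))$.
\end{proof}

\subsection{Gaps and the cotype}
It remains to identify the gaps. Since $\cD/\ml\cD=\Dl/t\Dl\cong\C[\del]$, we may write
$V_\lambda(L)=\{F\in\C[\del]:FL\in t\Dl\}$.

\begin{lemma}
\label{L3.2}
$(a)$ The gaps of $\bar L(\Ol)$ are the elements of the cotype $J_\lambda(L)$.

$(b)$ The gaps of $L(\Ol)$ are the degrees of the nonzero elements of $V_\lambda(L)$.
\end{lemma}

\begin{proof}
$(a)$ The kernel and cokernel of $\bar L$ on $\Ol/\nl^{j+1}$ have the same dimension. Thus
$\dim S^j_\lambda(L)=\dim\,\Ol/(\bar L(\Ol)+\nl^{j+1})$, and \eqref{E2.2} applies.

$(b)$ The functionals $f\mapsto F(f)(\lambda)$ identify the polynomials $F\in\C[\del]$ of degree
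$\le j$ with the dual of $\Ol/\nl^{j+1}$. By \eqref{E2.1}, $t^{-1}FL\in\Dl$ if and only if the
functional of $F$ vanishes on $L(\Ol)$. So the elements of degree $\le j$ in $V_\lambda(L)$ form
the dual of $\Ol/(L(\Ol)+\nl^{j+1})$, and \eqref{E2.2} applies again.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Proposition~\ref{P3.1} for $L_1=\bar L$ and Lemma~\ref{L3.2}$(a)$ show that $J_\lambda(L)$ is
finite and that
\begin{equation}
\label{E3.4}
  n_\lambda(\cl(L))=\nu(J_\lambda(L))=n_\lambda(L)\qquad\text{for every }\lambda\in X .
\end{equation}
If $\lambda\notin\Lambda(L)$, then $L(\Ol)$ has no gaps by Lemma~\ref{L3.2}$(b)$, so this number
is zero by Proposition~\ref{P3.1} for $L_1=L$. Summing \eqref{E3.4} over $\lambda$ gives
$n(\cl(L))=n(L)$.
\end{proof}

The same two statements give $\dim V_\lambda(L)\le v(\lc L)$. In particular, $\Lambda(L)$ lies in
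the finite set of zeros of the symbol of $L$.

\section{The dual ideal}
\label{S4}

Berest and Goldberg also state their theorem in a form that involves the right ideal
\[
  M(L):=\{P\in\cD\,:\,FP=0\ \text{in}\ \cD/\ml\cD\ \text{ for all }\lambda\in X
  \text{ and }F\in V_\lambda(L)\}.
\]
In this section we derive that form, \cite[Theorem~3.2]{BG}, by a second application of
Lemma~\ref{L3.1}. For a fractional left ideal $H$, let $H^*$ be the set of elements $P$ of the
quotient skew-field of $\cD$ with $HP\subseteq\cD$.

\begin{theorem}[Berest--Goldberg]
\label{T4.1}
For every nonzero $L\in\cD$,
\begin{enumerate}
\item[$(a)$] $M(L)=(\cl(L)\,L^{-1})^*$;
\item[$(b)$] $n_\lambda(M(L))=n_\lambda(L)$ for all $\lambda\in X$;
\item[$(c)$] $n(M(L))=n(L)=n(\cl(L))$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Put $H:=\cl(L)L^{-1}=\{Q\in\cD(K):QL\in\cD\}$. As $1\in H$, we have $H^*\subseteq\cD$. Let
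$P\in H^*$ and $F\in V_\lambda(L)$. Then $h\,t^{-1}F\in H$ for some unit $h$ of $\Ol$, so
$FP\in t\Dl$. Thus $P\in M(L)$.

Conversely, let $P\in M(L)$ and $Q\in H$, and fix $\lambda$. By the proof of
Lemma~\ref{L3.2}$(b)$, a functional on $\Ol/\nl^{j+1}$ that vanishes on $L(\Ol)$ comes from some
$F\in V_\lambda(L)$, and so it vanishes on $P(\Ol)$. Hence $P(\Ol)\subseteq L(\Ol)+\nl^{j+1}$ for
all $j$. For large $j$, the operator $Q$ maps both summands into $\Ol$. Therefore
$QP\in\bigcap_\lambda\Dl=\cD$.

$(b)$ Consider the operators $P$ that satisfy the conditions defining $M(L)$ at $\lambda$ alone:
\begin{equation}
\label{E4.1}
  P\in\Dl,\qquad t^{-1}FP\in\Dl\quad\text{for all }F\in V_\lambda(L).
\end{equation}
Given such a $P$, choose $h\in\cO$ with $h(\lambda)\ne0$ such that $hP\in\cD$ and $h$ vanishes at
the other singular points. By the Leibniz rule, $Ph^e\in M(L)$ for large $e$. So the stairs of
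$M(L)$ at $\lambda$ can be computed from the operators \eqref{E4.1}.

Let $\dagger$ be the formal adjoint, the anti-automorphism of $\cD(K)$ that fixes $K$ and sends
$\del$ to $-\del$. It preserves $\Dl$, orders, and leading coefficients up to sign. Condition
\eqref{E4.1} says that $P^\dagger$ and all $P^\dagger F^\dagger t^{-1}$ lie in $\Dl$. By
\eqref{E2.1} and the equality $t^{-1}\Ol=\C\,t^{-1}+\Ol$, this means that
\[
  P^\dagger\in\cD(U,\Ol),\qquad\text{where}\quad
  U:=\Ol\oplus\{F^\dagger(t^{-1}):F\in V_\lambda(L)\}.
\]
Let $s_0<\ldots<s_{g-1}$ be the degrees occurring in $V_\lambda(L)$. Since
$(-\del)^i(t^{-1})=i!\,t^{-i-1}$, the values of $U$ are
$-1-s_{g-1}<\ldots<-1-s_0<0<1<\ldots$\,. By Lemma~\ref{L3.1}, the stairs of $M(L)$ are
\begin{equation}
\label{E4.2}
  m_k=k+1+s_{g-1-k}\quad(k<g),\qquad m_k=g\quad(k\ge g).
\end{equation}
Lemma~\ref{L2.1} now gives $n_\lambda(M(L))=\sum_i(s_i-i)$. This equals $n_\lambda(\cl(L))$ by
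Lemma~\ref{L3.2}$(b)$ and Proposition~\ref{P3.1}, and hence $n_\lambda(L)$ by \eqref{E3.4}.

$(c)$ Sum these equalities over $\lambda$ and use Theorem~\ref{T1.1}.
\end{proof}

\begin{remark}
The derivation of \eqref{E4.2} works with any finite-dimensional subspace of $\C[\del]$ in place
of $V_\lambda(L)$, and with $\C[[t]]$ in place of $\Ol$. It therefore also proves the stairs
formula \cite[Theorem~A.1]{BG}.
\end{remark}

\section{Explicit bases and examples}
\label{S5}

The proof of Lemma~\ref{L3.1} is constructive. Start from $W_0:=L(\Ol)$, choose $u_k\in W_k$ of
least valuation, and put $W_{k+1}:=\del(u_k^{-1}W_k)$. By \eqref{E3.1} and \eqref{E3.3}, the
operators
\[
  u_k^{-1}\,\del\,u_{k-1}^{-1}\,\del\,\cdots\,\del\,u_0^{-1}\,L,\qquad k\ge0,
\]
form a basis of the $\Ol$-module $\Ol\otimes_{\cO}\cl(L)$. In both examples below, $X=\A^1$ and
$\lambda=0$ is the only singular point.

\begin{example}
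Let $L=x\del-n$ with an integer $n\ge1$ (cf.\ \cite[Example~6.1]{BG}). Since $L(x^j)=(j-n)x^j$,
the only gap is $n$. We may take $u_0=\ldots=u_{n-1}=1$ and $u_n=x$, so the basis begins with
$L,\ \del L,\ \ldots,\ \del^{n-1}L,\ x^{-1}\del^nL=\del^{n+1}$. The stairs are $m_k=1$ for $k<n$
and $m_k=0$ for $k\ge n$, and the index is $n$.
\end{example}

\begin{example}
In the language of desingularization, \eqref{E3.2} says that exactly $r_k-k$ factors $t$ can be
removed from the leading coefficient of $L$ by raising the order by $k$. Take the operator
$L=x^3\del^3-3x^2\del^2-2x\del+10$ of \cite[Section~4]{CKS}. Here $L(x^j)=(j+1)(j-2)(j-5)\,x^j$,
so the gaps are $2$ and $5$, and the values are $0,1,3,4,6,7,\ldots$\,. The stairs are
$3,3,2,2,1,1,\ldots$\,. Thus one factor $x$ is removable for $k=2$, a second for $k=4$, and the
third never, in agreement with \cite{CKS}. The two sides of Theorem~\ref{T1.1} are $2+2+1+1=6$ and
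$(2-0)+(5-1)=6$.
\end{example}

\end{document}
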